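# Almost every spherically symmetric planet with discontinuities is determined by its length spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unmarked length spectrum determines almost every layered radial wave speed satisfying the Herglotz condition, among all such speeds with no more interfaces. The interfaces are recovered too, and the second speed need not be generic or close to the first. Exceptions exist: arbitrarily $C^1$-close to the homogeneous ball there are Cantor sets of smooth wave speeds with one length spectrum. Continuous isospectral deformations never exist, which removes the conjugacy and countability hypotheses from a theorem of de Hoop, Ilmavirta and Katsnelson. The uniqueness proof rests on a unique continuation principle for length spectra.

## 1. Introduction

We show that a spherically symmetric planet with interior interfaces is almost always determined by the lengths of its periodic rays. The planet is the ball $\bar B(0,1)\subset\mathbb R^d$, $d\ge2$, with the metric $c(|x|)^{-2}dx^2$, where $c$ may jump at finitely many radii. Rays reflect at the surface, and at an interface they reflect or refract by Snell's law.

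The *length spectrum* $\operatorname{lsp}(c)$ is the set of lengths of periodic rays, iterates included. It carries no labels and no multiplicities. The *basic length spectrum* $\operatorname{blsp}(c)$ comes from the rays that stay in one layer and either are radial or reflect only at its top.

Through trace formulas, these lengths appear as singularities in the data of free oscillations. De Hoop, Ilmavirta and Katsnelson proved that they are rigid, first without interfaces [3] and then with moving interfaces [4]; lower order coefficients are treated in [5]. These results concern differentiable deformations. They do not say whether two given planets with the same length spectrum coincide, and that is the question answered here.

For spheres of revolution, Zelditch [13] proved spectral uniqueness within an analytic class with simple length spectrum. Abbondandolo and Mazzucchelli [1] classified the smooth ones with one equator by their *marked* length spectrum. For Liouville tori see [9].

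Several ideas below have precedents. Lengths near a gliding ray were expanded by Marvizi and Melrose [11]. Sard's theorem is a standard way to freeze lengths along a deformation [6]. A function is recovered from its tangent lines, without nondegeneracy, in [1]. Gaps in a length spectrum are used to restore the marking for expanding maps in [8]; see also [7].

### 1.1. Conditions on the wave speed

**Definition 1.1.** A *planet with $K\ge0$ interfaces* consists of radii $1=r_0>\dots>r_K>r_{K+1}=0$ and a wave speed $c$. On each layer $r_{j+1}<r<r_j$, the speed extends to a positive $C^{1,1}$ function on the closed interval, and this extension satisfies the Herglotz condition $(r/c)'>0$. Jumps may have either sign. The layers $j<K$ are *shells* and layer $K$ is the *core*. The planet is *smooth* if $c(|x|)$ is $C^\infty$ up to the boundary of each layer.

The main theorem of [4] also assumes the countable conjugacy condition: up to rotation, only countably many maximal geodesics have conjugate endpoints. The chart compares the hypotheses.

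| | Countable conjugacy | Countable spectrum | Relation between the planets |
|---|---|---|---|
| [4, Theorem 1.2] | assumed | assumed | $C^1$ family |
| Theorem 1.4 | not assumed | not assumed | continuous family |
| Theorem 1.2 | not assumed | not assumed | none; both are smooth, and one avoids a null set |

### 1.2. Main results

"Almost every" refers to small random perturbations of an arbitrary smooth planet, defined in Section 2.3 in the spirit of prevalence [10]. In particular, the planets in the next theorem are dense in the layerwise $C^\infty$ topology.

**Theorem 1.2 (Length spectral uniqueness).** *Let $K\ge0$. For almost every smooth planet $c$ with $K$ interfaces, the following holds for every smooth planet $\tilde c$ with at most $K$ interfaces.*

1. *If $\operatorname{lsp}(\tilde c)=\operatorname{lsp}(c)$, then $\tilde c=c$ and the interfaces coincide.*
2. *If $\operatorname{blsp}(\tilde c)=\operatorname{blsp}(c)$, then $\tilde c$ is obtained from $c$ by reordering the shells.*

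Reordering, defined in Section 2.1, never changes the basic length spectrum. The bound on the number of interfaces is needed when $K\ge1$, because stacking two copies of the top shell changes neither spectrum. Indeed, a ray visiting both copies is as long as one that makes all those legs in the lower copy.

The word "almost" cannot be removed either.

**Theorem 1.3 (Nonuniqueness).** *In both parts, the $c_\sigma$, $\sigma\in\{0,1\}^{\mathbb N}$, are distinct smooth planets with the same interfaces, and they depend continuously on $\sigma$ in $C^\infty$.*

1. *Arbitrarily $C^1$-close to any smooth planet $c$ there is a family $c_\sigma$ with one basic length spectrum. If $K=0$, or if the speed drops on entering the core, the full length spectra agree as well.*
2. *For every $K$ there is a family $c_\sigma$ satisfying the countable conjugacy condition whose length spectra and basic length spectra agree with multiplicities.*

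These Cantor sets cannot be replaced by curves.

**Theorem 1.4 (Length spectral rigidity).** *Let $c_t$, with $t$ in an interval, be planets with $K$ interfaces. Suppose the radii $r_j(t)$ are continuous and $t\mapsto1/c_t$ is continuous into $L^1(0,1)$. If $\bigcup_t\operatorname{blsp}(c_t)$ has empty interior, then $c_t$ and $r_j(t)$ are independent of $t$.*

Every length spectrum has measure zero (Lemma 4.1), so the next statement follows at once. It contains Theorem 1.2 and Corollaries 1.3 and 1.4 of [4], read with regularity up to the interfaces.

**Corollary 1.5.** *Such a family is constant if $\operatorname{lsp}(c_t)$ is independent of $t$. It is also constant if $\operatorname{blsp}(c_t)\cup S(t)$ is independent of $t$ for some null sets $S(t)$. Two such families with common interfaces are both constant if their joint length spectrum, mode conversions included, is independent of $t$.*

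**Remark 1.6.** Theorem 1.2 concerns lengths, and we do not prove its analogue for the eigenvalues of the Laplacian. Nor do we decide whether a particular model, such as the homogeneous ball, is exceptional.

## 2. Unpacking the assumptions

### 2.1. Rays in a layered model

In layer $j$ the variable $\rho=r/c(r)$ runs over an interval $[b_j,a_j]$, with $b_K=0$. The function $W_j(\rho)=d\log r/d\log\rho$ is positive and Lipschitz. The ordered list of triples $(b_j,a_j,W_j)$ determines the planet by integration from $r_0=1$. Smooth planets correspond to smooth positive $W_j$, where $W_K$ is a smooth function of $\rho^2$ with $W_K(0)=1$. To *reorder the shells* is to permute the first $K$ triples. Put $E=\{a_0,b_0,\dots,a_K,b_K\}$.

Every ray is planar and has a conserved ray parameter $p\ge0$. Define

$$\tau_j(p)=2\int_{b_j}^{a_j}\sqrt{(\rho^2-p^2)_+}\,W_j(\rho)\frac{d\rho}{\rho},\qquad \alpha_j=-\tau_j'. \tag{2.1}$$

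A *round trip* starts at the top of layer $j$, descends and returns. It turns inside the layer if $b_j<p<a_j$, and reaches the bottom if $p<b_j$. In both cases it covers the angle $\alpha_j(p)$ and has length $\tau_j(p)+p\alpha_j(p)$; see [4, Section 2.1].

The function $\tau_j$ is $C^1$ on $[0,\infty)$. On the turning range,

$$\alpha_j(p)=2\int_0^{\arccos(p/a_j)}W_j(p/\cos\phi)\,d\phi .$$

So there $\tau_j$ is $C^2$, $\alpha_j\asymp\sqrt{a_j-p}$, and $\tau_j''\to+\infty$ as $p\to a_j$. Abel inversion gives

$$W_j(\rho)=\frac1\pi\int_\rho^{a_j}\frac{p\,\tau_j''(p)}{\sqrt{p^2-\rho^2}}\,dp,\qquad b_j<\rho<a_j. \tag{2.2}$$

For a smooth planet, the substitution $\rho^2=p^2+s^2(a_j^2-p^2)$ shows that

$$\tau_j(p)=(a_j-p)^{3/2}g_j(p)\quad\text{on }[b_j,a_j],\qquad g_j>0\text{ smooth}. \tag{2.3}$$

In the core one first splits off the term $W=1$, which integrates explicitly. In a shell, $\tau_j$ is smooth on $[0,b_j)$, and just below $b_j$ it is a difference of two expressions like (2.3). Hence $\tau_j\in C^{1,1/2}[0,\infty)$.

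A *type* is a vector $y=(q_0,\dots,q_K,m)$ of nonnegative integers. Set

$$\Phi_y(p)=\sum_kq_k\tau_k(p)+2\pi mp .$$

Consider a periodic ray with $p\notin E$ and winding number $m$. It visits consecutive layers $i,\dots,j$ and makes $q_k\ge1$ round trips in layer $k$. Here $p<b_k$ for $i\le k<j$, and $p<a_j$. Periodicity means $\Phi_y'(p)=0$, and the length is $\Phi_y(p)$. Conversely, any $y$ and $p>0$ with these properties come from a periodic ray.

Radial, grazing and gliding rays have $p\in E$. Their lengths are also of the form $\Phi_y(p)$, since a gliding leg has length $p$ times its angle. It will not matter whether grazing and gliding rays are counted.

We call $p$ *special* for $y$ if $p\in E$ or $\Phi_y'(p)=0$. Thus every length is the value of some $\Phi_y$ at a special point. We may always take $q_k=0$ when $p\ge a_k$, and $m=0$ when $p=0$.

### 2.2. Gliding rays and thick points

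Let $c$ be smooth and consider periodic rays of length at most $L$, where $L\ge1$. Each round trip has length $\gtrsim\alpha_k(p)$, and those reaching the bottom of a shell have length $\gtrsim1$. Hence all entries of the type are $O(L)$, except possibly the number $q$ of turning legs of a ray with $p\notin E$.

Suppose these legs lie in layer $i$, and let $y$ be the type with them removed. From $q\alpha_i(p)\le2\pi m$ we get $a_i-p=O(L^2/q^2)$. Therefore the length $\ell$ satisfies

$$|\ell-\Phi_y(a_i)|\lesssim L^3/q^2. \tag{2.4}$$

Let $\Sigma$ denote either $\operatorname{lsp}(c)$ or $\operatorname{blsp}(c)$; in the second case we consider only basic rays. Call $(i,y)$ a *gliding family* if such rays exist for infinitely many $q$. Its *limit* is $\Phi_y(a_i)$, and it has $m\ge1$. The *principal family* of layer $i$ has $y=(0,\dots,0,1)$ and limit $2\pi a_i$.

A number $L$ is *thick* if $\Sigma\cap U$ has positive upper box dimension for every neighbourhood $U$ of $L$.

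**Lemma 2.1.**

1. *Near any $L$, the set $\Sigma$ consists of a set of box dimension zero together with lengths from gliding families with limit $L$. In particular, every thick point is the limit of a gliding family.*
2. *Each $2\pi a_i$ is thick. If a gliding family $(i,y)$ has limit $L$, then $L+2\pi a_i$ is thick.*
3. *For large $q$ the principal family has exactly one length,*
$$\ell_q=qT_i(2\pi/q)=2\pi a_i-Cq^{-2}+O(q^{-4}),\qquad C>0.$$
*Here $T_i$ is smooth and odd near $0$, and $T_i'(\alpha_i(p))=p$.*

*Proof.* (1) By (2.4), the remaining rays with length near $L$ have finitely many types. Between consecutive points $e'<e$ of $E$, each $\Phi_y$ is a smooth function of $\sqrt{e-p}$ on a closed interval. The critical values of a $C^k$ function on a compact interval have upper box dimension at most $1/k$ [12]. So each type contributes a set of dimension zero.

(2) Along a gliding family $p\to a_i$. Hence the shells visited above layer $i$ have $b_k\ge a_i$, and $\Phi_y'(a_i)\ge0$. Increase $m$ by one, or take the principal family. Then $A:=\Phi_y'(a_i)>0$.

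With $z=\sqrt{a_i-p}$ we have $\alpha_i=\frac32g_i(a_i)z+O(z^3)$ and $\Phi_y'=A+O(z)$. For large $q$ the equation $q\alpha_i=\Phi_y'$ therefore has a solution $z=2A/(3g_i(a_i)q)+O(q^{-2})$. It gives a periodic ray of length

$$\Phi_y(a_i)-\tfrac13Az^2+O(q^{-3})=\Phi_y(a_i)-Cq^{-2}+O(q^{-3}),\qquad C>0.$$

The lengths with $q\le Q$ divisible by a large fixed integer are $\gtrsim Q^{-3}$ apart. So the limit is thick.

(3) By (2.3), both $\alpha_i$ and $\tau_i+p\alpha_i$ are smooth and odd in $z$, and $z$ is a smooth odd function of $\alpha_i$ near $0$. Let $T_i$ express $\tau_i+p\alpha_i$ in terms of $\alpha_i$. ∎

### 2.3. Random planets and generic conditions

Fix a smooth planet $(b_j^0,a_j^0,W_j^0)$. Extend $W_j^0$ smoothly and positively a little above $a_j^0$. In a shell, extend it also down to some $\beta_j\in(0,b_j^0)$. Put $\beta_K=0$.

Let $\psi_0,\dots,\psi_4$ be $\rho^2,\rho^4,\dots,\rho^{10}$. Let $\psi_5,\psi_6,\dots$ be nonzero nonnegative bump functions, one supported in each open interval with positive rational endpoints, scaled so that $\sum_{n\ge5}\|\psi_n\|_{C^n}<\infty$. For small $\varepsilon>0$ set

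$$a_j=a_j^0+\varepsilon\theta_j',\qquad b_j=b_j^0+\varepsilon\theta_j''\ \ (j<K),\qquad W_j=W_j^0+\varepsilon\sum_n\theta_{jn}\psi_n,$$

where all the $\theta$'s are independent and uniform in $[-1,1]$.

**Definition 2.2.** A property holds for *almost every* smooth planet if it has probability one for every choice of the above data.

Define $\tau_j^\circ$ and $\alpha_j^\circ$ by (2.1) with $\beta_j$ in place of $b_j$. They agree with $\tau_j$ and $\alpha_j$ on $[b_j,a_j]$. A *test orbit* is a tuple $(j,m,q,p)$ with integers $m,q\ge1$ such that $\beta_j<p<a_j$ and $q\alpha_j^\circ(p)=2\pi m$. Its length is $\ell=q\tau_j^\circ(p)+2\pi mp$. If $p>b_j$, it is a basic ray.

We use four conditions.

- **(G1)** The critical points of $\alpha_j^\circ$ in $[\beta_j,a_j)$ are nondegenerate and nonzero.
- **(G2)** The numbers $2\pi a_j$, $2\pi b_j$ (for $j<K$) and $\tau_k(e)$ (for $e\in E$, $e<a_k$) are linearly independent over $\mathbb Q$. If $|j-k|\ge2$, then $2\tau_j(0)+2\tau_k(0)\notin\operatorname{lsp}(c)$.
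- **(G3)** There is an integer $N\ge1$ such that the following holds for all large $Q$ and every test orbit with $q\le Q$. We have $|(\alpha_j^\circ)'(p)|\ge Q^{-N}$, and no point of $\operatorname{lsp}(c)\setminus\{\ell\}$ is closer than $Q^{-N}$ to $\ell$. If $p<b_j$, then $\ell\notin\operatorname{lsp}(c)$.
- **(G4)** If $\tilde c$ arises from $c$ by strictly increasing some of the $b_j$ and reordering the shells, then $\operatorname{blsp}(c)\not\subset\operatorname{lsp}(\tilde c)$.

**Proposition 2.3.** *Almost every smooth planet satisfies (G1)–(G4).*

The proof is in Appendix A.

## 3. Proofs: Length spectral uniqueness

### 3.1. Auxiliary results

In this section $c$ satisfies (G1)–(G4), $\tilde c$ is smooth with at most $K$ interfaces, and $\Sigma(\tilde c)=\Sigma(c)$ for $\Sigma=\operatorname{lsp}$ or $\Sigma=\operatorname{blsp}$.

**Lemma 3.1.** *The planet $\tilde c$ has $K$ interfaces. Its layers can be relabelled so that, for every $j$, we have $\tilde a_j=a_j$ and $\tilde\tau_j-\tau_j$ vanishes to infinite order at $a_j$.*

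**Lemma 3.2 (Unique continuation).** *With these labels, $\tilde\tau_j=\tau_j^\circ$ on $(\max(\beta_j,\tilde b_j),a_j]$.*

### 3.2. Proof of Theorem 1.2

We first see that no layer of $\tilde c$ goes too deep. Suppose $\tilde b_j<b_j$. By (G1) there is a test orbit with $\max(\beta_j,\tilde b_j)<p<b_j$. By Lemma 3.2 its length lies in $\operatorname{blsp}(\tilde c)\subset\operatorname{lsp}(c)$, contrary to (G3).

Thus $\tilde b_j\ge b_j$, and (2.2) gives $\tilde W_j=W_j$ on $[\tilde b_j,a_j]$. The core of $\tilde c$ has $\tilde b_j=0$, so it carries the label $K$. Since $\operatorname{blsp}(c)\subset\operatorname{lsp}(\tilde c)$, condition (G4) gives $\tilde b_j=b_j$ for all $j$. This proves part (2), and it shows that $\tilde c$ is a reordering of $c$ in part (1) as well.

Now let $\Sigma=\operatorname{lsp}$. If layers $j$ and $k$ are adjacent in $\tilde c$, there is a periodic radial ray making two round trips in each. Its length is $2\tau_j(0)+2\tau_k(0)$, so $|j-k|=1$ by (G2). Working outwards from the core, the two orders agree. ∎

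### 3.3. Proofs of the lemmas

*Proof of Lemma 3.1.* Fix $j$ and let $L=2\pi a_j$. This point is thick, so it is the limit of a gliding family $(i,\tilde y)$ of $\tilde c$. Take any such family.

By Lemma 2.1(2), the points $2\pi\tilde a_i$ and $L+2\pi\tilde a_i$ are thick. They are therefore limits $\Phi_y(a_k)$ and $\Phi_{y'}(a_l)$ of gliding families of $c$, and

$$2\pi a_j+\Phi_y(a_k)=\Phi_{y'}(a_l).$$

The winding numbers in $y$ and $y'$ are positive, so (G2) forces $j=k=l$. Hence

$$2\pi\tilde a_i=\Phi_y(a_j)\ge2\pi a_j=\tilde\Phi_{\tilde y}(\tilde a_i)\ge2\pi\tilde a_i .$$

So $\tilde a_i=a_j$, and the family is principal. The $K+1$ numbers $a_j$ are distinct. Thus $\tilde c$ has exactly $K+1$ layers, and we label them so that $\tilde a_j=a_j$.

In $\tilde c$, the only gliding family with limit $L$ is now the principal family of layer $j$. The same holds in $c$ by (G2). Let $\ell_q$ and $\tilde\ell_q$ be their lengths.

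For large $q\le Q$ the numbers $\ell_q$ are $\gtrsim Q^{-3}$ apart, so a set of box dimension zero contains only $o(Q)$ of them. By Lemma 2.1(1), for $q$ in a set of density one there is $q'$ with $\ell_q=\tilde\ell_{q'}$. By Lemma 2.1(3), $q'=\kappa q+O(1/q)$ for a constant $\kappa>0$. Taking large consecutive values of $q$ shows that $\kappa$ is an integer. By symmetry $1/\kappa$ is an integer too.

Hence $\ell_q=\tilde\ell_q$ for infinitely many $q$, and $T_j-\tilde T_j$ is flat at $0$. Since $T_j'$ is the inverse function of $\alpha_j$, it follows that $\alpha_j$ and $\tilde\alpha_j$ have the same Taylor series in $\sqrt{a_j-p}$. Therefore $g_j-\tilde g_j$ is flat at $a_j$. ∎

*Proof of Lemma 3.2.* Drop the index $j$. The function $f=\tilde\tau-\tau^\circ$ is smooth up to $a$ and flat there. Let $[p_*,a]$ be the largest such interval on which $f=0$, possibly with $p_*=a$. Suppose that $p_*>\max(\beta,\tilde b)$.

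For small $\delta>0$ put

$$I=[p_*-\delta,p_*],\qquad M=\max_I|f|>0,\qquad h=M^{1/(6N+21)}.$$

As $f$ is flat at $p_*$, we have $h=o(\delta)$. We claim that every interval $J\subset I$ of length $h$ contains a zero of $f$.

By (G1), the image under $\alpha^\circ$ of the middle third of $J$ has length $\gtrsim h^2$. So this middle third contains the parameter $p$ of a test orbit with $q=Q\asymp h^{-2}$. Let $\ell$ be its length, and let $\Phi(s)=Q\tau^\circ(s)+2\pi ms$.

Since $a-p\gtrsim Q^{-2}$, we have $|(\alpha^\circ)''|\lesssim Q^3$ on $J'=[p-Q^{-N-4},p+Q^{-N-4}]\subset J$. By (G3), $|\Phi''|\ge Q^{-N}$ on $J'$. Assume $\Phi''>0$; the other case is symmetric. Then $\Phi$ has minimum $\ell$ on $J'$, attained at $p$, and it exceeds $\ell$ by at least $\frac12Q^{-3N-8}$ at both endpoints.

For small $\delta$ we have $M\le Q^{-3N-10}$. Therefore $\Phi+Qf$ attains its minimum $\tilde\ell$ on $J'$ at an interior point $\tilde p$, and $|\tilde\ell-\ell|\le QM<Q^{-N}$. But $\tilde\ell$ is a basic length of $\tilde c$, so it belongs to $\operatorname{lsp}(c)$. By (G3), $\tilde\ell=\ell$. Consequently

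$$Qf(p)\ge\tilde\ell-\Phi(p)=0,\qquad Qf(\tilde p)=\ell-\Phi(\tilde p)\le0,$$

which proves the claim.

Let $n=6N+22$. Every point of $I$ lies in a subinterval of length $2nh$ containing $n$ distinct zeros of $f$. The interpolation remainder formula gives $M\le Ch^n=CMh$, with $C$ independent of $\delta$. This is impossible for small $\delta$. ∎

## 4. Proofs: Length spectral rigidity

### 4.1. Auxiliary results

**Lemma 4.1.** *The length spectrum of a planet has measure zero. So does the joint length spectrum of two wave speeds with common interfaces.*

*Proof.* Up to a countable set, the lengths are critical values of the countably many $C^1$ functions $\Phi_y$. Sard's theorem holds for $C^1$ functions of one variable. With two speeds, $\Phi_y$ is replaced by $2\pi mp$ plus a half-integer combination of the functions $\tau_k$ of both speeds. ∎

Take a family as in Theorem 1.4, fix a layer, and write $b_t,a_t,W_t,\tau_t$ for its data. Let $u_t$ equal $1/c_t$ on the layer and $0$ elsewhere. Then $u_t$ is continuous in $L^1$, and

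$$\tau_t(p)=2\int_0^1\sqrt{(u_t^2-p^2/r^2)_+}\,dr,\qquad |\tau_t-\tau_s|\le2\|u_t-u_s\|_{L^1}^{1/2}\|u_t+u_s\|_{L^1}^{1/2}.$$

So $\tau_t(p)$ is jointly continuous. The numbers $b_t$ and $a_t$ are the infimum and supremum of $ru_t$ over the layer. Hence $b_t$ is upper semicontinuous and $a_t$ is lower semicontinuous.

**Lemma 4.2.** *If $b_s<p_0<a_s$ and $\tau_s''(p_0)\ne0$, then $\tau_t(p)=\tau_s(p)$ for all $(t,p)$ near $(s,p_0)$.*

*Proof.* Assume $\tau_s''>0$ on a compact interval $I\subset(b_s,a_s)$ around $p_0$; the concave case is symmetric. Let $I'$ be an open interval around $p_0$ whose closure lies in the interior of $I$. For $t$ near $s$ we have $I\subset(b_t,a_t)$, and for all $\kappa\in\alpha_s(I')$ the minimum

$$\mu_t(\kappa)=\min_{p\in I}\,(\tau_t(p)+\kappa p)$$

is attained in the interior of $I$.

If $\kappa=2\pi m/q$, then $q\mu_t(\kappa)\in\operatorname{blsp}(c_t)$. This is a continuous function of $t$ with values in a set with empty interior, so it is constant. By density, $\mu_t=\mu_s$ on $\alpha_s(I')$.

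The function $\mu_s$ is differentiable, with $\mu_s'(\alpha_s(p))=p$. Any minimizer for $\mu_t(\kappa)$ is a supergradient of $\mu_t$ at $\kappa$, so it equals $\mu_s'(\kappa)$. Hence $\tau_t=\tau_s$ on $I'$. ∎

### 4.2. Proof of Theorem 1.4

Local constancy suffices. So let $t$ range over a compact interval on which $b^*:=\max_t b_t<\min_t a_t$.

Fix $s$ and a compact interval $I\subset(b^*,a_s)$ on which $\tau_s''\ne0$. The set of $t$ with $\tau_t=\tau_s$ on $I$ is closed. For such $t$ we have $\tau_t>0$ on $I$, so $I\subset(b_t,a_t)$, and $\tau_t''\neq0$ on $I$. By Lemma 4.2 and compactness the set is also open, so it contains every $t$.

Since $\tau_s''>0$ just below $a_s$, all the $\tau_t$ agree there, and $a_t=a$ is constant. Moreover, $\tau_t''=\tau_s''$ at every point of $(b^*,a)$ where either side is nonzero, and hence on all of $(b^*,a)$. By (2.2), $W_t$ is independent of $t$ on $(b^*,a)$.

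For the core $b^*=0$, and we are done. For a shell, the radial length $\tau_t(0)=2\int_{b_t}^aW_t\,d\rho$ is basic and continuous in $t$, so it is constant. Comparing with a parameter where $b_t=b^*$ gives $\int_{b_t}^{b^*}W_t\,d\rho=0$. So $b_t=b^*$ for all $t$, and all the layer data are constant. ∎

## Appendix A. Genericity of (G1)–(G4)

We prove Proposition 2.3. The exceptional sets are projections of Borel sets, so they are measurable and Fubini's theorem applies. Almost surely the nonzero $a_j$ and $b_j$ are rationally independent, and we freeze them.

In layer $j$ write $A=a_j^2$, $B=b_j^2$ and $v=p^2$. Changing $\theta_{j0},\dots,\theta_{j4}$ adds $\rho^2P(\rho^2)$ to $W_j$, where $P$ is a polynomial with $\deg P\le4$. The resulting increments are

$$\Delta\tau_j=\int_B^A\!\sqrt{(u-v)_+}\,P\,du,\qquad \Delta\tau_j^\circ=\int_v^A\!\sqrt{u-v}\,P\,du,\qquad \Delta\alpha_j^\circ=p\int_v^A\!\frac{P\,du}{\sqrt{u-v}}. \tag{A.1}$$

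### A.1. Conditions (G1) and (G2)

The last expression in (A.1) equals $p\sqrt{A-v}\,\hat P(v)$, where $P\mapsto\hat P$ is a linear automorphism. So for $p>0$ the map $(p,\theta)\mapsto((\alpha_j^\circ)',(\alpha_j^\circ)'')$ is a submersion, and its zero set projects to a null set of parameters. Also, $\alpha_K'(0)$ is a nonconstant affine function of $\theta_{K0}$. This gives (G1).

For distinct $e\in[0,a_k)$, the kernels $\sqrt{(\rho^2-e^2)_+}$ are linearly independent on $(b_k,a_k)$. A nonzero combination of them has constant sign on the support of some $\psi_n$. Hence every integer relation involving some $\tau_k(e)$ is a nontrivial affine equation in one coordinate $\theta_{kn}$. This proves the independence in (G2).

Now let $|j-k|\ge2$, and suppose $2\tau_j(0)+2\tau_k(0)$ is the length $\Phi_y(p)$ of a periodic ray. If $p\in E$, independence forces the ray to be radial and to visit only layers $j$ and $k$, which is impossible.

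Otherwise $p>0$ and $\Phi_y'(p)=0$. Locally in $p$ we can choose a coordinate $\theta$ such that

$$\Phi_y(p)-2\tau_j(0)-2\tau_k(0)=F(p)+\theta G(p),\qquad G\ne0.$$

Then $\theta$ is a critical value of $-F/G$, which has probability zero by Sard's theorem.

### A.2. Condition (G3)

Freeze also all $\theta_{jn}$ with $n\ge5$. Constants may depend on the frozen parameters.

*Step 1: distance to bad points.* Consider the finitely many numbers $\alpha_j^\circ(e)/2\pi$, where $e$ is a critical point of $\alpha_j^\circ$ or a nonzero point of $E\cap[\beta_j,a_j)$. Where (G1) holds, each is locally a smooth function of $\theta$, with nonzero derivative in $\theta_{j0}$. So almost surely each has distance $\gtrsim q^{-3}$ from all fractions $m/q$.

It follows that the parameter $p$ of a test orbit has distance $\gtrsim q^{-3}$ from these points $e$. Also $a_j-p\gtrsim q^{-2}$. In the core $p\gtrsim1/q$, because $\alpha_K(0)=\pi$ and $\alpha_K'(0)\ne0$. Thus, almost surely, for large $Q$ and $q\le Q$,

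$$\operatorname{dist}(p,E)\ge Q^{-4},\qquad|(\alpha_j^\circ)'(p)|\ge Q^{-4}. \tag{A.2}$$

*Step 2: transversality.* Fix $j,m,q$ with $q\le Q$ and $m\lesssim Q$, and a type $y=(q_0,\dots,q_K,m')$ with entries at most $Q$. Let $\eta=Q^{-8}$. Call $(p,p')$ *separated* if $\max(\beta_j,\eta)\le p\le a_j-\eta$, $0\le p'\le\max E$, and at least one of the following holds:

- (i) $|p-p'|\ge\eta$;
- (ii) $p\le b_j-\eta$;
- (iii) $p'\le a_k-\eta$ for some $k\ne j$ with $q_k\ge1$.

We claim that for a separated pair, the linear part of the affine map

$$\theta\mapsto\big(\alpha_j^\circ(p),\ q\tau_j^\circ(p)+2\pi mp-\Phi_y(p')\big) \tag{A.3}$$

has Gram determinant at least $Q^{-C}$.

In case (iii), the minor for $\theta_{j0},\theta_{k0}$ is triangular, and it is $\gtrsim\eta^3$ by (A.1).

In cases (i) and (ii), put $v'=p'^2$ and $s=q/(q+q_j)\ge1/(2Q)$. Up to the factors $p$ and $q+q_j$, the two linear forms integrate $P$ over $(0,A)$ against the kernels

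$$k_1=1_{u>v}(u-v)^{-1/2},\qquad k_2=s\sqrt{(u-v)_+}-(1-s)1_{u>B}\sqrt{(u-v')_+}.$$

Their Gram determinant $D(v,v',s)$ on polynomials of degree at most four is continuous and semialgebraic on a compact box. Let

$$H=s\,(A-v)\big(|v-v'|+(B-v)_+\big).$$

Suppose $H\ne0$, and take a nontrivial combination of $k_1$ and $k_2$. Below $\max(v,v',B)$ it changes sign at most once. Above that point its zeros satisfy a quadratic equation, which is nontrivial if $v\ne v'$. If $v=v'$, then $v<B$; the combination is then nonzero on $(v,B)$ and changes sign at most once above $B$.

In all cases the combination is a nonzero function with at most four sign changes. Some $P$ of degree at most four has the same signs, so $D\ne0$.

The Łojasiewicz inequality [2, Corollary 2.6.7] applies to continuous semialgebraic functions $D,H$ on a compact semialgebraic set with $D^{-1}(0)\subset H^{-1}(0)$. It gives $|D|\gtrsim|H|^{C}$. Since $H\gtrsim\eta^3/Q$, the claim follows.

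*Step 3: Borel–Cantelli.* Consider the following event: there are a test orbit with $q\le Q$, a type $y$ with entries at most $Q$, and a point $p'$ special for $y$, such that $(p,p')$ is separated and $|\ell-\Phi_y(p')|\le\delta^{3/2}$.

For each $j,m,q,y$, choose a $\delta$-net of the separated pairs that includes $\delta$-nets of the slices $p'\in E$. It has $O(\delta^{-2})$ points and does not depend on $\theta$. Use the $C^{1,1/2}$ bounds, the stationarity at $p$, and the stationarity at $p'$ when $p'\notin E$. They show that on our event the map (A.3), at some net point, takes a value in a fixed rectangle with sides $O(\eta^{-1/2}\delta)$ and $O(Q\delta^{3/2})$.

By Step 2, the value of (A.3) has probability density at most $Q^C$. Summing over net points and over $j,m,q,y$ bounds the probability of the event by $Q^{C'}\delta^{1/2}$. Take $\delta=Q^{-2C'-4}$. Then almost surely the event occurs for only finitely many $Q$.

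Suppose instead that $(p,p')$ is not separated. By (A.2), we have $p>b_j$, $|p-p'|<\eta$ and $p'\notin E$, and no layer other than $j$ contributes to $\Phi_y$ near $p'$. So either $\Phi_y(p')=0$, or $q_j\ge1$ and $q_j\alpha_j(p')=2\pi m'$.

Near $p$ we have $|\alpha_j'|\lesssim Q$ and $|\alpha_j''|\lesssim Q^3$. The first bound forces $m'/q_j=m/q$. The second bound and (A.2) then force $p'=p$. So in both cases $\Phi_y(p')$ is an integer multiple of $\ell/q$, and $\ell/q\gtrsim1/Q$.

We conclude that almost surely there is an integer $N_0\geq4$ such that, for large $Q$, all test orbits with $q\le Q$, all $y$ with entries at most $Q$, and all special $p'$,

$$|\ell-\Phi_y(p')|\ge Q^{-N_0},\quad\text{unless } p'=p>b_j\text{ and }\Phi_y(p')=\ell. \tag{A.4}$$

*Step 4: rays with many legs.* Let a periodic ray have length within $1$ of $\ell$, so that its length is $O(Q)$. If the entries of its type are at most $Q^{N_0+3}$, apply (A.4) with this bound in place of $Q$.

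Otherwise, by (2.4), its length is within $O(Q^{-2N_0-3})$ of a number $\Phi_y(a_i)$, where $y$ has entries $O(Q)$. By (A.2) and (A.4), that number has distance $\gtrsim Q^{-N_0}$ from $\ell$. Hence (G3) holds with $N=N_0(N_0+3)$.

### A.3. Condition (G4)

Suppose (G1) holds and (G4) fails, with $\tilde b_j>b_j$. Choose a rational $\lambda\in(b_j,\tilde b_j)$ and let $n=3K+1$. Choose test orbits with

$$b_j<p_1<\dots<p_n<p_{n+1}:=\lambda,\qquad \alpha_j'(p_i)\ne0\quad(i\le n).$$

Choose also bumps from our list, the $i$-th supported in $(p_i,p_{i+1})$. There are countably many choices of $j$, $\lambda$, the integers $m,q$ and the bumps. Fix one, and freeze all parameters except the coefficients of these $n$ bumps.

Locally, the lengths $\ell_1,\dots,\ell_n$ are smooth functions of the $n$ coefficients. By stationarity and (2.1), their Jacobian is triangular with positive diagonal. So the map to $(\ell_1,\dots,\ell_n)$ is a local diffeomorphism.

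Let $Z\subset\mathbb R^n$ consist of all $n$-tuples of special values of the functions $\tilde\Phi_y$ of one truncated planet, as $(\tilde b_0,\dots,\tilde b_{K-1})$ varies subject to $\tilde b_j\ge\lambda$. This set depends neither on the order of the shells nor on our $n$ coefficients. By assumption it contains $(\ell_1,\dots,\ell_n)$. It therefore suffices to show that $Z$ is null.

Fix the $n$ types. Each $\tilde\Phi_y$ is Lipschitz in the $\tilde b_k$ and uniformly $C^{1,1/2}$ in $p$. Take a grid of mesh $\delta^{3/2}$ for the $\tilde b_k$. For each ray parameter take a grid of mesh $\delta$, together with the points of $\tilde E$. This covers the corresponding part of $Z$ by $O(\delta^{-3K/2-n})$ cubes of side $O(\delta^{3/2})$. Their total volume is $O(\delta^{1/2})$, which tends to zero. ∎

## Appendix B. Planets with the same length spectrum

We prove Theorem 1.3. Only the core will be changed, and we drop its index.

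### B.1. Prescribing the function $\tau$

Let $f$ be smooth and supported in a fixed compact subinterval of $(0,a)$. Add to $W$ the function

$$w(\rho)=\frac1\pi\int_\rho^a\frac{pf''(p)\,dp}{\sqrt{p^2-\rho^2}}=\frac1\pi\int_0^\infty f''\big(\sqrt{\rho^2+s^2}\big)\,ds .$$

It is smooth in $\rho^2$ and vanishes at $0$. By Hölder's inequality, $|w|\lesssim\rho^2\|f''\|_{L^3}$. By Fubini's theorem, it changes $\tau$ into $\tau+f$. Since $rc'/c=1-1/W$, a small $\|f''\|_{L^3}$ yields a smooth planet that is $C^1$-close to the original.

Consider the plane curve $\Gamma=\{(2\pi p,\tau(p))\}$. The periodic rays confined to the core with $p>0$ correspond to pairs $(P,x)$, where $P\in\Gamma$ and $x=(m,q)$ is a normal vector at $P$ with positive integer entries. The length is $x\cdot P$.

Suppose that $\operatorname{supp}f$ avoids $E$ and, if $K\ge1$, lies above $b_{K-1}$. Then these are the only rays affected by $f$. They are always the only basic rays affected.

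### B.2. Proof of part (1)

Work on an arc of $\Gamma$ with $p$ just below $a$, so that $\tau''>0$. Let the arc avoid $E$ and, if $a>b_{K-1}$, lie above $b_{K-1}$. Normalize normals by $n\cdot P=1$. Choose a point $P_0$ on the arc whose normal $n_0$ has irrational slope.

*Integer matrices.* Let $P=(P^1,P^2)$ be another point of the arc, with normal $n=(n^1,n^2)$. We claim that there are nonsingular integer matrices $G$ with $(G^{-1}P_0,G^Tn_0)$ arbitrarily close to $(P,n)$.

Fix a nonzero $V\perp n_0$. An irrational linear flow on the torus is minimal. So among the integer vectors $\nu P_0+tV$ with $\nu$ in a given open interval, the values of $t$ have bounded gaps. For large $R$, choose the columns $\nu_iP_0+t_iV$ of $G$ with $\nu_i$ close to $n^i$ and

$$t_1=RP^2+O(1),\qquad t_2=-RP^1+O(1).$$

Then $G^Tn_0=(\nu_1,\nu_2)$ and $G^{-1}P_0=(-t_2,t_1)/(\nu_2t_1-\nu_1t_2)$. This proves the claim.

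Choose such matrices $G_0$ and $G_1$ for two distinct points of the arc, both different from $P_0$.

*Two copies of one arc.* Take nonzero bumps $\phi_k$ with disjoint supports converging to the parameter of $P_0$. Make them so small that $\sum\phi_k$ converges in $C^\infty$ and the sums below remain strictly convex on the arc. Let $\Gamma_0$ and $\Gamma_1$ be the germs at $P_0$ of the curves defined by $\tau$ and by $\tau+\sum\phi_k$.

The germs $G_i^{-1}\Gamma_i$ are graphs with positive second derivative. Their base points and slopes are as close as we like to those of $\Gamma$ at the two chosen points. We insert each of them into $\Gamma$ in three steps.

1. Add a small cut-off affine function to match the value and slope at the base point.
2. On a $\delta$-neighbourhood of the base point, replace the second derivative by a convex combination with that of the germ, equal to the latter near the base point.
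3. This leaves affine errors of size $O(\delta)$ on either side. Cut them off at a fixed scale.

The second derivative stays positive, and it changes by an arbitrarily small amount in $L^3$. Call the result $\hat\tau$. It agrees with $\tau$ near $P_0$.

For a large $k_0$, define $c_\sigma$ by $\hat\tau+\sum_{k\ge1}\sigma_k\phi_{k_0+k}$. Consider a periodic ray $(P,x)$ lying over the support of one of these bumps. Near $P$ the curve follows $\Gamma_i$ for $i=0$ or $i=1$. So $G_i^{-1}P$ lies on an inserted arc and has the integer normal $G_i^Tx$. Moreover,

$$G_i^Tx\cdot G_i^{-1}P=x\cdot P>0,$$

so this normal has positive entries. Every length produced over the bumps is thus already produced by a part of the curve common to all $\sigma$. The set of lengths is therefore independent of $\sigma$. ∎

### B.3. Proof of part (2)

Take a core with $a=1$ and $W=1+\lambda\rho^2$. With $p=\cos\phi$,

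$$\alpha=2\phi+\lambda\sin2\phi,\qquad\tau=2(\sin\phi-\phi\cos\phi)+\tfrac23\lambda\sin^3\phi .$$

We want a point where $\alpha=2\pi$ and $\tau=2\pi p$. The first equation gives $\lambda=2(\pi-\phi)/\sin2\phi$. The second then becomes

$$\tan\phi-\phi+\tfrac13(\pi-\phi)\tan^2\phi=\pi .$$

The left side equals $\sqrt3+\pi/3<\pi$ at $\phi=\pi/3$ and tends to infinity at $\pi/2$. So there is a root $\phi_0\in(\pi/3,\pi/2)$. At this root $\lambda>\pi$ and $d\alpha/d\phi=2+2\lambda\cos2\phi_0<0$. Surround the core by $K$ shells of constant speed with all $a_j<\frac12\cos\phi_0$.

At $\phi_0$ the curve $\Gamma$ crosses the diagonal orthogonally, with nonzero curvature. In the coordinates $u=2\pi p-\tau$ and $v=2\pi p+\tau$, it is locally a graph $v=F(u)$ with $F'(0)=0$. The odd part of $F$ is $O(u^3)$. Removing it with a cutoff at scale $\delta$ changes $F$ by $O(\delta)$ in $C^2$. By Section B.1 we may therefore assume that $F$ is even near $0$.

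Take small nonzero bumps $\phi_k$ with disjoint supports in $u>0$ converging to $0$, and with $\sum\phi_k$ convergent in $C^\infty$. Define $c_\sigma$ by the graph of

$$F(u)+\sum_k\phi_k\big((-1)^{\sigma_k}u\big).$$

Changing $\sigma_k$ reflects the part of the curve over $\pm\operatorname{supp}\phi_k$ in the diagonal. This reflection carries a ray with normal $(m,q)$ to a ray with normal $(q,m)$ and the same length. We obtain a length-preserving bijection between the periodic rays, up to rotation, of any two of the planets. It maps basic rays to basic rays.

Finally, each $\alpha_j$ has at most one critical point in its turning range, so the countable conjugacy condition holds. ∎

## References

1. A. Abbondandolo and M. Mazzucchelli, *Length spectrum rigidity and flexibility of spheres of revolution with one equator*, arXiv:2601.16804.
2. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
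3. M. V. de Hoop, J. Ilmavirta and V. Katsnelson, *Spectral rigidity for spherically symmetric manifolds with boundary*, arXiv:1705.10434.
4. M. V. de Hoop, J. Ilmavirta and V. Katsnelson, *Spherically symmetric terrestrial planets with discontinuities are spectrally rigid*, arXiv:2302.14158.
5. M. V. de Hoop, J. Ilmavirta and V. Katsnelson, *Principal spectral rigidity implies subprincipal spectral rigidity*, arXiv:2503.19866.
6. J. De Simoi, V. Kaloshin and Q. Wei, *Dynamical spectral rigidity among $\mathbb Z_2$-symmetric strictly convex domains close to a circle*, Ann. of Math. 186 (2017), 277–314.
7. J. DeWitt, S. Durham, J. Marshall Reber and T. A. O'Hare, *A finite Livshits theorem and local length spectrum rigidity*, arXiv:2609.23762.
8. K. Drach and V. Kaloshin, *Unmarked spectral rigidity of expanding circle maps*, preprint.
9. J. Henheik, V. Kaloshin, Y. Li and A. Vig, *Spectral rigidity of two-dimensional Liouville tori*, arXiv:2511.10398.
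10. B. Hunt, T. Sauer and J. Yorke, *Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces*, Bull. Amer. Math. Soc. 27 (1992), 217–238.
11. S. Marvizi and R. Melrose, *Spectral invariants of convex planar regions*, J. Differential Geom. 17 (1982), 475–502.
12. Y. Yomdin, *The geometry of critical and near-critical values of differentiable mappings*, Math. Ann. 264 (1983), 495–515.
13. S. Zelditch, *The inverse spectral problem for surfaces of revolution*, J. Differential Geom. 49 (1998), 207–264.
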